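\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rJ}{\mathrm{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bPH}{\mathbf{PH}}
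\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfm}{\mathbf{m}}

\begin{document}

\title[Connectivity of joins and Toda's theorem: short proofs]
{Short proofs of the connectivity of joins and of the algebraic Toda's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we simplify the proofs of the two main results of Basu and
Patel on joins over an algebraically closed field of any characteristic. The
first says that the ruled join $\rJ\subset\bbP^N$ of $p+1$ non-empty projective
schemes has the cohomology of $\bbP^N$ in degrees below $p$. We obtain it,
together with its refinement for highly connected factors, from one application
of the K\"unneth formula with compact supports to affine cones. The relative
version follows by base change. The second is the algebraic Toda's theorem
$\mathbf{1}_{\bPH^c_k}\subset\#\bP^c_k$. We prove it by a dimension count,
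without joins or higher cohomology, and show that the zeroth Betti number
already suffices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The purpose of this article is to give short proofs of two theorems of Basu and
Patel \cite{BP}: the cohomological connectivity of iterated joins, and the
algebraic analog of Toda's theorem which they deduce from it. Our two proofs are
independent of each other and use no result of \cite{BP}. Below we state the
theorems, compare the arguments with the earlier ones, and indicate which ideas
are borrowed. Throughout, $k$ is an algebraically closed field and $\ell$ is a
prime invertible in $k$.

\subsection{Connectivity of joins}
Let $X_i\subset\bbP^{n_i}$, $0\le i\le p$, be closed subschemes, and put
$N=\sum_i(n_i+1)-1$. Their ruled join $\rJ(\bbX)\subset\bbP^N$ is cut out by the
equations of all the $X_i$, written in disjoint sets of variables. A closed
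subscheme $X\subset Y$ is \emph{cohomologically $d$-connected} if the
restriction $\rH^j(Y)\to\rH^j(X)$ is bijective for $j<d$ and injective for
$j=d$. Every non-empty $X\subset\bbP^n$ is cohomologically $0$-connected.

\begin{theorem*}[cf. Theorem~\ref{thm:join}]
Take \'etale or singular cohomology with field coefficients. If each
$X_i\subset\bbP^{n_i}$ is cohomologically $d_i$-connected, with $d_i\le 2n_i$,
then $\rJ(\bbX)\subset\bbP^N$ is cohomologically
$(d_0+\cdots+d_p+p)$-connected.
\end{theorem*}

This contains \cite[Theorems 2.23 and 2.27]{BP}, where $d_i\le n_i$ is part of
the definition of connectivity. The same statement holds over a base
(Theorem~\ref{thm:relative}). In the basic case $d_i=0$, the coefficients need
not form a field.

\begin{theorem*}[cf. Corollary~\ref{cor:basic}]
Let $\cE_0,\ldots,\cE_p$ be vector bundles on a $k$-scheme $S$ of finite type,
and let $X_i\subset\bbP(\cE_i)$ be closed subschemes with the same image $S'$ in
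$S$. Then the relative join $\rJ_S(\bbX)$ is cohomologically $p$-connected in
$\bbP(\bigoplus_i\cE_i|_{S'})$. The coefficients may be $\bbZ/\ell^m$,
$\bbZ_\ell$ or $\bbQ_\ell$, or $\bbZ$ in the case of singular cohomology.
\end{theorem*}

When $S$ is a point this is \cite[Theorems 2.9 and 2.17]{BP}, and when the $X_i$
coincide it is \cite[Theorem 2.19]{BP}. Unequal images are discussed in
Remark~\ref{rem:images}.

A version over $\bbC$ was proved topologically by Basu \cite{Ba}. The only
earlier proof in arbitrary characteristic that we know is that of \cite{BP}. It
first shows, by blowing up the vertex, that affine cones are acyclic. It then
proves a vanishing theorem for the \emph{punctured} cone over the join by
induction on $p$, with a Mayer--Vietoris and a K\"unneth argument at each step.
Finally it compares two Gysin sequences by the five lemma. Highly connected
factors require a second induction.

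We keep the vertex and use compact supports. The connectivity of
$X\subset\bbP^n$ is then measured by the first degree in which $\rH^*_c$ of its
cone is non-zero (Lemma~\ref{lem:cone}). The cone over a join is a product, so
these degrees add, and this is the whole proof. The blow-up, the
Mayer--Vietoris sequences, the five lemma and both inductions on $p$ disappear.

The passage to cones, and the reduction of the relative case to the fibers, are
taken from \cite{BP}. Over $\bbC$, our K\"unneth step corresponds to Milnor's
formula for the homology of a topological join \cite{Milnor}, and projective
joins were studied by $S^1$-equivariant methods in \cite[Appendix]{Gi}.
Lemma~\ref{lem:cone} is a form of the Gysin sequence. Related tools occur in
work on arithmetic rank: see \cite{KW} for a comparison of quasi-projective
schemes with their cones, and \cite{JPSW} for the use of the first non-zero
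compactly supported group.

\subsection{The algebraic Toda's theorem}
Toda \cite{Toda} showed that every problem in the polynomial hierarchy reduces
to counting. In the real and complex analogs \cite{BZ,Ba}, to count a set means
to compute its Poincar\'e polynomial. Building on Isik's circuit model
\cite{Isik}, Basu and Patel define non-uniform classes $\bP^c_k$, $\bPH^c_k$ and
$\#\bP^c_k$, recalled in Section~\ref{subsec:classes}, and prove the following
inclusion \cite[Theorem 4.11]{BP}. The last assertion appears to be new.

\begin{theorem*}[cf. Theorem~\ref{thm:toda}]
\[
\mathbf{1}_{\bPH^c_k}\subset\#\bP^c_k.
\]
Moreover, the characteristic functions of a sequence in $\bPH^c_k$ have the form
$w\mapsto 2-b_0(Y_{i,w})$, where the $Y_{i,w}$ are the fibers of a sequence
$(Y_i)\in\bP^c_k$ under coordinate projections.
\end{theorem*}

The proof in \cite{BP} passes through a cohomological quantifier elimination
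theorem. That theorem rests on the connectivity of nested relative joins, on
Alexander duality, and on a calculus of operators on pseudo-Poincar\'e
polynomials. Our proof has two elementary steps. First, a universal quantifier
applied to a closed condition in $D$ free variables can be replaced by $D+1$
test points, so only existential quantifiers remain. Second, one can tell
whether a closed subset $Z$ of a connected variety is empty by linking two
copies of the variety with the cylinder $\bbP^1\times Z$ and counting connected
components.

The first step is a variant of the correct test sequences of Heintz and Schnorr
\cite{HS}, and of the witness sequences with which Koiran eliminates generic
quantifiers \cite{Ko} (see also \cite[\S4]{BC}). The second imitates the
unreduced suspension in topology. For the hardness of deciding connectedness in
the Turing model, see \cite{Sch}.

Section~\ref{sec:join} contains the results on joins, and
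Section~\ref{sec:toda} the proof of the algebraic Toda's theorem.

\section{Cohomological connectivity of the join}
\label{sec:join}

Schemes are of finite type over $k$. Cohomology is \'etale cohomology, with Tate
twists omitted, or singular cohomology if $k=\bbC$. Unless we say otherwise, the
coefficients form a field $\Lambda$, which is $\bbZ/\ell$ or $\bbQ_\ell$ in the
\'etale case. Nilpotents do not affect cohomology, so only the underlying sets
of closed subschemes will matter.

\subsection{Joins, cones and compact supports}
For $X\subset\bbP^n$ closed, let $\rC(X)\subset\bbA^{n+1}$ be the affine cone,
vertex included. By the definition of the join,
\begin{equation}
\label{eqn:cone}
\rC(\rJ(\bbX))=\rC(X_0)\times\cdots\times\rC(X_p)\subset\bbA^{N+1}.
\end{equation}

We use three standard facts about the compactly supported cohomology of
separated schemes; see \cite[XVII, \S5 and XVIII, \S2]{SGA4}.
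\begin{enumerate}[(A)]
\item For $Z\subset Y$ closed, there is a long exact sequence
\[
\cdots\to\rH^j_c(Y\setminus Z)\to\rH^j_c(Y)\to\rH^j_c(Z)
\to\rH^{j+1}_c(Y\setminus Z)\to\cdots.
\]
\item If $E\to Y$ is a vector bundle of rank $r$, then
$\rH^j_c(E)\cong\rH^{j-2r}_c(Y)$.
\item (K\"unneth formula.) As graded vector spaces,
$\rH^*_c(Y\times Z)\cong\rH^*_c(Y)\otimes_\Lambda\rH^*_c(Z)$.
\end{enumerate}

Let $X\subset Y$ be closed and let $u\colon Y\setminus X\to Y$ be the inclusion.
Write $\rH^j(Y,X)=\rH^j(Y,u_!\Lambda)$. If $Y$ is proper, this group is
$\rH^j_c(Y\setminus X)$. For $d\ge-1$ and any coefficients, the long exact
sequence of the pair shows that
\begin{equation}
\label{eqn:pair}
X\subset Y\text{ is cohomologically $d$-connected}
\iff \rH^j(Y,X)=0\text{ for }j\le d.
\end{equation}

\subsection{Connectivity over a field}

\begin{theorem}
\label{thm:join}
For $0\le i\le p$, let $X_i\subset\bbP^{n_i}$ be a cohomologically
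$d_i$-connected closed subscheme, where $-1\le d_i\le 2n_i$. Put $d=\sum_i d_i$.
Then $\rJ(\bbX)\subset\bbP^N$ is cohomologically $(d+p)$-connected.
\end{theorem}

We need one lemma.

\begin{lemma}
\label{lem:cone}
Let $X\subset\bbP^n$ be closed and let $-1\le d\le 2n$. Then $X$ is
cohomologically $d$-connected if and only if $\rH^j_c(\rC(X))=0$ for all
$j\le d$.
\end{lemma}

\begin{proof}
Let $U=\bbP^n\setminus X$, and let $L\to U$ be the tautological line bundle. The
complement of its zero section is $U'=\bbA^{n+1}\setminus\rC(X)$. By (B),
$\rH^*_c(\bbA^{n+1})$ vanishes in degrees $\le 2n+1$, so (A) gives
$\rH^{j+1}_c(U')\cong\rH^j_c(\rC(X))$ for $j\le 2n$. In this range, the sequence
$\rH^j_c(L)\to\rH^j_c(U)\to\rH^{j+1}_c(U')\to\rH^{j+1}_c(L)$ of the zero section
therefore becomes, using (B), an exact sequence
\[
\rH^{j-2}_c(U)\to\rH^j_c(U)\to\rH^j_c(\rC(X))\to\rH^{j-1}_c(U).
\]
If $\rH^*_c(U)$ vanishes in degrees $\le d$, then so does $\rH^*_c(\rC(X))$.
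Conversely, if $\rH^*_c(\rC(X))$ vanishes in degrees $\le d$, then
$\rH^j_c(U)$ is a quotient of $\rH^{j-2}_c(U)$ for every $j\le d$. It is then
zero, since there is no cohomology in negative degrees. Now apply
\eqref{eqn:pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
By Lemma~\ref{lem:cone}, $\rH^*_c(\rC(X_i))$ is concentrated in degrees
$\ge d_i+1$. By \eqref{eqn:cone} and (C), $\rH^*_c(\rC(\rJ(\bbX)))$ is
concentrated in degrees $\ge d+p+1$. Since $d+p\le 2\sum_i n_i+p\le 2N$,
Lemma~\ref{lem:cone} applies to $\rJ(\bbX)$ and gives the result.
\end{proof}

\begin{remark}
The proof also shows that the bound is exact. Suppose that $X_i\ne\bbP^{n_i}$
and that $d_i$ is as large as possible, for each $i$. Since
$\rH^{2n_i}_c(\bbP^{n_i}\setminus X_i)\ne0$, we have $d_i+1\le 2n_i$, and the
lemma gives $\rH^{d_i+1}_c(\rC(X_i))\ne0$. Hence
$\rH^{d+p+1}_c(\rC(\rJ(\bbX)))\ne0$. As $d+p+1\le 2N$, the join is not
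cohomologically $(d+p+1)$-connected.
\end{remark}

\subsection{Connectivity over a base}
For $0\le i\le p$, let $\cE_i$ be a vector bundle of rank $n_i+1$ on a scheme
$S$, and let $X_i\subset\bbP(\cE_i)$ be closed. Put $\bbE=\bigoplus_i\cE_i$. The
cone of $X_i$ is the union, inside $\cE_i$, of the zero section and the lines
belonging to $X_i$. The \emph{relative join} $\rJ_S(\bbX)\subset\bbP(\bbE)$ is
the projectivization of the product over $S$ of these cones. Its fiber over a
geometric point $s$ is the join of the fibers $X_{i,s}$. (For singular
cohomology, a geometric point means a complex point.)

\begin{theorem}
\label{thm:relative}
Suppose that every geometric fiber $X_{i,s}\subset\bbP^{n_i}$ is
cohomologically $d_i$-connected, where $-1\le d_i\le 2n_i$. Put $d=\sum_i d_i$.
Then $\rJ_S(\bbX)\subset\bbP(\bbE)$ is cohomologically $(d+p)$-connected.
\end{theorem}

\begin{proof}
Let $q\colon\bbP(\bbE)\to S$ be the projection, and let $u$ be the inclusion of
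the complement of $\rJ_S(\bbX)$. By proper base change
\cite[XII, \S5]{SGA4}, the stalk of $R^bq_*(u_!\Lambda)$ at $s$ is
$\rH^b(\bbP(\bbE)_s,\rJ_S(\bbX)_s)$. This vanishes for $b\le d+p$ by
Theorem~\ref{thm:join}. The Leray spectral sequence
\[
\rH^a(S,R^bq_*(u_!\Lambda))\Longrightarrow\rH^{a+b}(\bbP(\bbE),\rJ_S(\bbX))
\]
shows that the right side vanishes in degrees $\le d+p$, and we conclude by
\eqref{eqn:pair}.
\end{proof}

\begin{corollary}
\label{cor:basic}
Suppose that $X_0,\ldots,X_p$ have the same image $S'$ in $S$. Then
\[
\rH^j(\bbP(\bbE|_{S'}))\to\rH^j(\rJ_S(\bbX))
\]
is bijective for $j<p$ and injective for $j=p$. Besides field coefficients, one
may use $\bbZ/\ell^m$ or $\bbZ_\ell$, or $\bbZ$ in the case of singular
cohomology.
\end{corollary}

\begin{proof}
The join has empty fibers outside the closed set $S'$, so we may assume $S=S'$.
All $X_{i,s}$ are then non-empty, and Theorem~\ref{thm:relative} with $d_i=0$
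settles the case of a field. Thus the cohomology of the pair
$(\bbP(\bbE),\rJ_S(\bbX))$ with coefficients in $\bbZ/\ell$ vanishes in degrees
$\le p$. The sequences $0\to\bbZ/\ell\to\bbZ/\ell^m\to\bbZ/\ell^{m-1}\to0$ give
the same for $\bbZ/\ell^m$. Inverse limits preserve bijections and injections,
which gives the case of $\bbZ_\ell$. Finally, for $j\le p$ the $j$-th integral
cohomology group $G$ of the pair is finitely generated, and $G/\ell G$ embeds in
the corresponding group with coefficients in $\bbZ/\ell$. So $G/\ell G=0$ for
every prime $\ell$, and $G=0$.
\end{proof}

In particular, let all the $X_i$ equal $X\subset\bbP^n\times\bbP^m$, and let
$\pi$ be the projection to $S=\bbP^m$. Write $P(\cdot)=\sum_jb_j(\cdot)T^j$ for
the $\ell$-adic Poincar\'e polynomial. Since $\bbP(\bbE|_{S'})=\bbP^N\times\pi(X)$,
we recover \cite[Theorem 2.32]{BP}:
\[
P(\rJ_S(\bbX))\equiv P(\pi(X))\,(1+T^2+\cdots+T^{2N})\pmod{T^p}.
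\]

\begin{remark}
\label{rem:images}
In \cite[Theorem 2.22]{BP} the images of the $X_i$ are allowed to differ, and
$S'$ is their union. That statement needs an extra hypothesis. Take $p=1$ and
$S=\bbA^1$, let $X_0\subset\bbP^1\times S$ be two points over $0$, and let
$X_1\subset\bbP^1\times S$ be one point over $1$. The join consists of three
points, while $\bbP(\bbE|_{S'})$ has two connected components. What holds in
general is the following. If each point of $S'$ lies in at least $e+1$ of the
images, then the join is cohomologically $e$-connected in $\bbP(\bbE|_{S'})$. The
proof is the same: on each fiber, apply Theorem~\ref{thm:join} with $d_i=0$ if
$X_{i,s}\neq\emptyset$ and $d_i=-1$ otherwise.
\end{remark}

\section{The algebraic Toda's theorem}
\label{sec:toda}

In this section algebraic sets are identified with their $k$-points. The only
fact about cohomology that we use is that $b_0$ counts connected components.

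\subsection{The complexity classes}
\label{subsec:classes}
We recall the definitions of \cite[\S4.1]{BP}.

\begin{notation}
For $\bn=(n_1,\ldots,n_t)$, write
$\bbP^{\bn}=\bbP^{n_1}\times\cdots\times\bbP^{n_t}$ and $|\bn|=\dim\bbP^{\bn}$.
For an algebraic set $V\subset\bbP^a\times\bbP^{\bn}$ and $x\in\bbP^a$, put
\[
V(x)=\{w\in\bbP^{\bn}\mid(x,w)\in V\},\qquad
\exists V=\bigcup_{x\in\bbP^a}V(x),\qquad
\forall V=\bigcap_{x\in\bbP^a}V(x).
\]
All three sets are closed in $\bbP^{\bn}$. For
$Y\subset\bbP^{\bfm}\times\bbP^{\bn}$, we denote by $Y_w\subset\bbP^{\bfm}$ the
fiber over $w\in\bbP^{\bn}$.
\end{notation}

An arithmetic circuit over a ring builds polynomials from variables and
arbitrary constants of the ring by additions and multiplications. We measure its
size by the number of nodes, inputs included; the other usual measures give the
same classes. The \emph{complexity} $c(V)\ge1$ of an algebraic set
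$V\subset\bbP^{\bn}$ is the least size of a circuit over $k$ that computes a
non-empty list of multi-homogeneous polynomials with zero set $V$.

\begin{definition}[The classes $\bP^c_k$ and $\bPH^c_k$]
A sequence of algebraic sets $(V_i\subset\bbP^{\bn_i})_{i\in\bbN}$ lies in
$\bP^c_k$ if $c(V_i)$ and $|\bn_i|$ grow at most polynomially in $i$. It lies in
$\bPH^c_k$ if $V_i=\bQ_r\cdots\bQ_1V'_i$ for some $(V'_i)\in\bP^c_k$ and some
word $\bQ_r\cdots\bQ_1$ in $\exists,\forall$ independent of $i$. The class
$\mathbf{1}_{\bPH^c_k}$ consists of the sequences of characteristic functions
$(1_{V_i})$ with $(V_i)\in\bPH^c_k$.
\end{definition}

\begin{definition}[The class $\#\bP^c_k$]
\label{def:sharp}
A sequence of constructible functions $(F_i\colon\bbP^{\bn_i}\to\bbZ^{N_i})$
lies in $\#\bP^c_k$ if
\[
F_i(w)=g_i\bigl(b_0(Y_{i,w}),\ldots,b_{2|\bfm_i|}(Y_{i,w})\bigr),
\]
where $(Y_i\subset\bbP^{\bfm_i}\times\bbP^{\bn_i})\in\bP^c_k$, the $N_i$ are
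polynomially bounded, and the $g_i$ are polynomial maps computed by circuits over
$\bbZ$ of polynomial size.
\end{definition}

As in \cite[Definition 4.7]{BP}, the number of factors of $\bbP^{\bfm_i}$ may
grow with $i$. It does so both in the proof given there and in ours.

\begin{theorem}
\label{thm:toda}
For every $(V_i\subset\bbP^{\bn_i})\in\bPH^c_k$ there is a sequence
$(Y_i\subset\bbP^{\bfm_i}\times\bbP^{\bn_i})\in\bP^c_k$ such that
\[
1_{V_i}(w)=2-b_0(Y_{i,w})\qquad\text{for all $i$ and all }w\in\bbP^{\bn_i}.
\]
In particular, $\mathbf{1}_{\bPH^c_k}\subset\#\bP^c_k$.
\end{theorem}

\subsection{Proof of the algebraic Toda's theorem}
We first replace a universal quantifier by a short conjunction.

\begin{lemma}
\label{lem:test}
Let $V\subset\bbP^a\times\bbP^{\bn}$ be an algebraic set and let $D\ge|\bn|$.
There are points $x_0,\ldots,x_D\in\bbP^a$ such that
\[
\forall V=V(x_0)\cap\cdots\cap V(x_D).
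\]
\end{lemma}

\begin{proof}
Put $B_0=\bbP^{\bn}\setminus\forall V$. Given a closed subset $B_j$ of $B_0$,
pick one point $w$ on each of its irreducible components. Since
$w\notin\forall V$, each $V_w$ is a proper closed subset of $\bbP^a$. As $\bbP^a$
is irreducible, some point $x_j$ lies outside these finitely many sets. Then
$B_{j+1}=B_j\cap V(x_j)$ is closed in $B_j$ and contains none of its components.
So it is empty or has smaller dimension than $B_j$. Since $\dim B_0\le D$, we get
$B_{D+1}=\emptyset$, that is, $\bigcap_jV(x_j)\subset\forall V$. The reverse
inclusion is clear.
\end{proof}

\begin{lemma}
\label{lem:exists}
Let $V$ be an algebraic subset of
$\bbP^{a_1}\times\cdots\times\bbP^{a_r}\times\bbP^{\bn}$, let $D$ be the
dimension of this product, and let $\bQ_1,\ldots,\bQ_r\in\{\exists,\forall\}$.
Then $\bQ_r\cdots\bQ_1V$ is the projection of an algebraic set
$Z\subset\bbP^{\bfm}\times\bbP^{\bn}$ with
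\[
c(Z)+|\bfm|\le(D+1)^r\,c(V).
\]
\end{lemma}

\begin{proof}
For $r=0$ take $Z=V$. Let $r>0$. By induction, $V'=\bQ_{r-1}\cdots\bQ_1V$ is the
projection of some $Z'\subset\bbP^{\bfm'}\times\bbP^{a_r}\times\bbP^{\bn}$ with
$c(Z')+|\bfm'|\le s$, where $s=(D+1)^{r-1}c(V)$.

If $\bQ_r=\exists$, take $Z=Z'$ and $\bfm=(\bfm',a_r)$. Then
$c(Z)+|\bfm|\le s+D\le(D+1)s$.

If $\bQ_r=\forall$, choose $x_0,\ldots,x_D$ for $V'$ by Lemma~\ref{lem:test}, and
take
\[
Z=\{(y_0,\ldots,y_D,w)\in(\bbP^{\bfm'})^{D+1}\times\bbP^{\bn}\mid
(y_j,x_j,w)\in Z'\text{ for all }j\}.
\]
The projection of $Z$ is $\bigcap_jV'(x_j)=\forall V'$. Multi-homogeneous
equations for $Z$ are computed by $D+1$ copies of a circuit for $Z'$, with
coordinates of $x_j$ entered as constants in the $j$-th copy. Hence
$c(Z)+|\bfm|\le(D+1)s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toda}]
The number of quantifiers does not depend on $i$. So by Lemma~\ref{lem:exists}
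there is a sequence $(Z_i\subset M_i\times\bbP^{\bn_i})\in\bP^c_k$, with each
$M_i$ a product of projective spaces, such that $w\in V_i$ if and only if
$Z_{i,w}\ne\emptyset$. Let $(t_0:t_1)$ be coordinates on $\bbP^1$. Define
$Y_i\subset\bbP^1\times M_i\times\bbP^{\bn_i}$ by multiplying each equation of
$Z_i$ by $t_0t_1$. Then $c(Y_i)\le2c(Z_i)+3$, so $(Y_i)\in\bP^c_k$. The fibers
are
\[
Y_{i,w}=(\{0,\infty\}\times M_i)\cup(\bbP^1\times Z_{i,w}).
\]
If $Z_{i,w}$ is empty, this set has two connected components. Otherwise it is
connected, because each line $\bbP^1\times\{z\}$ with $z\in Z_{i,w}$ meets both
copies of $M_i$. Thus $1_{V_i}(w)=2-b_0(Y_{i,w})$, and
Definition~\ref{def:sharp} is satisfied with $g_i(b_0,b_1,\ldots)=2-b_0$.
\end{proof}

\begin{remark}
The construction preserves homogeneity of circuits and raises degrees by at most
$2$. The theorem therefore remains true if, as in \cite{Isik}, circuits are
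required to be homogeneous and of polynomially bounded degree.
\end{remark}

\begin{remark}
The test points enter the circuits as constants, and we give no procedure for
finding them. This is permitted because the classes of \cite{BP} are
non-uniform. The argument does not reprove the uniform theorem of \cite{Ba} for
Blum--Shub--Smale machines. It also bypasses, rather than reproves, the
cohomological quantifier elimination of \cite[Theorem 3.12]{BP}.
\end{remark}

\end{document}
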